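\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dx}{{\delta x}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\nrm}[1]{\|#1\|_{\dx}}

\title[]{A short construction of the modified energy for the midpoint rule
applied to the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
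The long-time behaviour of a symplectic integrator is usually explained by a
modified energy. For Hamiltonian PDEs, the difficulty is to control this energy
independently of the spatial mesh. Faou, Maierhofer and Schratz obtained such a
result for the midpoint rule applied to the discrete nonlinear Schr\"odinger
equation. We give a short proof of their theorem, under a weaker CFL condition.
It consists of one induction on the polynomial degree, in which each new term is
a weighted average along the linear flow, and it uses no splitting and no
commutator series. Long-time stability of small numerical solutions follows.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the midpoint rule for a finite difference approximation of
the nonlinear Schr\"odinger equation (NLSE)
\begin{equation}\label{eq:NLSE}
\partial_t z=-i\Delta z+i\lambda|z|^{2r}z,\qquad x\in\R,
\end{equation}
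with an integer $r\geq1$ and $\lambda=\pm1$. Equation \eqref{eq:NLSE} is
Hamiltonian, with energy
\[
\int_\R|\partial_xz|^2\,\dd x+\frac{\lambda}{r+1}\int_\R|z|^{2r+2}\,\dd x,
\]
and it is invariant under the gauge transformations $z\mapsto e^{i\alpha}z$,
$\alpha\in\R$.

In a fixed finite dimension, one step of a symplectic method agrees to any order
with the flow of a modified Hamiltonian, see Benettin \& Giorgilli \cite{BG},
Tang \cite{Tang} and \cite[Chapter IX]{HLW}. The constants in this theory blow up
when a spatial mesh is refined. For splitting methods, mesh-independent results
are due to Debussche \& Faou \cite{DF} in the linear case, and to Faou \&
Gr\'ebert \cite{FG} and Bambusi et al.\ \cite{BFG} in the nonlinear case. The
latter results need a CFL condition, which excludes numerical resonances (cf.\
\cite{FJ}). Wulff \& Oliver \cite{WO} treated symplectic Runge--Kutta methods for
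analytic data. For the midpoint rule in the discrete energy space, the modified
energy was obtained by Faou, Maierhofer \& Schratz \cite[Theorem 4.3]{FMS}. Their
proof factors the scheme into a linear map and a near-identity map, and performs
a first backward error analysis on the second factor. It then merges the two
flows by a two-parameter Baker--Campbell--Hausdorff expansion, and concludes with
a Gronwall argument adapted from \cite{FG}.

Here we prove the same theorem by comparing the Taylor series at $u=0$ of the
midpoint map and of the modified flow. A single scalar majorant bounds both
series. If they agree up to some degree, then by symplecticity their first
difference comes from a polynomial Hamiltonian $G$. This difference is removed by
adding to the modified energy a term $B$ such that
\begin{equation}\label{eq:intro}
\int_0^1B(e^{it\Theta}u)\,\dd t=G(u),
\end{equation}
where $e^{i\Theta}$ is the midpoint map of the linear equation. Under the CFL
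condition, \eqref{eq:intro} is solved by
$B(u)=\int_\R\rho(s)G(e^{is\Theta}u)\,\dd s$ with one fixed function
$\rho\in L^1(\R)$. Since $e^{is\Theta}$ is an isometry, the bound on $B$ does not
depend on the mesh. The final error is the tail of a geometric series.

The ingredients are classical, and our contribution is the way they are combined.
Embedding a map in a flow degree by degree goes back to Lewis \cite{Lewis} and
Takens \cite{Takens}. The symplecticity argument is that of
\cite[Theorem IX.3.1]{HLW}, which \cite{FMS} applies to the near-identity factor.
The Bernoulli series in \cite{FG,BFG,FMS} is a power series for the inverse of
the average in \eqref{eq:intro}. Inverting a function of a generator by
integrating its group against an $L^1$ kernel is a device used by Bhatia, Davis
\& McIntosh \cite{BDM} for the Sylvester equation. For the role of gauge
invariance in the analysis of splitting methods, see \cite{Faou}.

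Section~\ref{sec:setting} describes the scheme and fixes the notation.
Section~\ref{sec:series} contains the two series expansions. The main result,
Theorem~\ref{thm:main}, is stated and proved in Section~\ref{sec:energy}, and
Section~\ref{sec:stability} applies it to long-time stability. No result of
\cite{FMS,FG,BFG} is used in the proofs.

\section{Problem setting and notation}\label{sec:setting}

\subsection{The discrete NLSE and the midpoint rule}
Given a mesh size $\dx>0$ and an integer $K\geq 0$, let $V_\dx=\C^{2K+1}$ be the
space of sequences $(u_j)_{j\in\Z}$ which vanish for $|j|>K$. The discrete NLSE
is $\dot u=iAu+if(u)$, where, for $|j|\leq K$,
\[
(Au)_j=\frac{2u_j-u_{j+1}-u_{j-1}}{\dx^2},\qquad f(u)_j=\lambda|u_j|^{2r}u_j .
\]
The midpoint rule $u^{n+1}=\varphi_h(u^n)$ with step $h>0$ is given by
\begin{equation}\label{eq:midpoint}
u^{n+1}=u^n+ihAw+ihf(w),\qquad w=\tfrac12(u^n+u^{n+1}).
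\end{equation}
Its solvability is part of Proposition~\ref{prop:midpoint}. We set
\[
S=(I-ihA/2)^{-1},\qquad \Theta=2\arctan(hA/2),\qquad\text{so that}\qquad
2S-I=e^{i\Theta}.
\]

\subsection{Functional setting}
Write $(\nabla u)_j=(u_{j+1}-u_j)/\dx$ and $\Nc(u)=\dx\sum_{j\in\Z}|u_j|^2$.
Summation by parts gives $\dx\,\bar u^TAu=\Nc(\nabla u)\leq4\dx^{-2}\Nc(u)$, so
the eigenvalues of $A$ lie in $[0,4\dx^{-2}]$. We use the discrete $H^1$
norm\footnote{In \cite{FMS} this norm is also written with a factor $2$ in front
of $\Nc(\nabla u)$. That choice changes the constant in \eqref{eq:main} by a
factor of at most $\sqrt2$.}
\[
\nrm{u}^2=\dx\,\bar u^T(I+A)u=\Nc(u)+\Nc(\nabla u).
\]
An orthonormal eigenbasis of $A$ is orthogonal for this norm. Hence $S$ has
operator norm at most $1$, and $e^{it\Theta}$ is an isometry for every $t\in\R$.

\begin{lemma}\label{lem:algebra}
The elementwise product satisfies $\nrm{vw}\leq2\nrm{v}\nrm{w}$.
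\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
|v_j|^2=\sum_{\ell<j}\big(|v_{\ell+1}|^2-|v_\ell|^2\big)
\leq2\Nc(\nabla v)^{1/2}\Nc(v)^{1/2}\leq\nrm{v}^2 .
\]
From $\nabla(vw)_j=w_{j+1}(\nabla v)_j+v_j(\nabla w)_j$ we get
$\nrm{vw}\leq\|w\|_{\ell^\infty}\nrm{v}+\|v\|_{\ell^\infty}\nrm{w}$.
\end{proof}

\subsection{Hamiltonian formulation}
Derivatives, denoted by $\D$, and polynomials are understood over $\R$. As in
\cite{FMS}, the vector field of a real function $H$ is
$X_H=i\dx^{-1}\nabla_{\bar u}H$. Equivalently,
\[
\D H(u)a=\omega(a,X_H(u)),\qquad\text{where}\quad
\omega(a,b)=2\dx\operatorname{Im}(\bar a^Tb).
\]
We write $\Phi^t_H$ for the flow of $X_H$. The discrete NLSE has the Hamiltonian
$\dx\,\bar u^TAu+F(u)$, with $F(u)=\frac{\lambda\dx}{r+1}\sum_j|u_j|^{2r+2}$. A map
is symplectic if its derivative preserves $\omega$ at every point. We use the
textbook facts that the flow of a Hamiltonian system, and the midpoint rule
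applied to such a system, are symplectic \cite[Theorems VI.2.4 and VI.3.5]{HLW}.

The quadratic part of the modified energy is\footnote{The factor $\dx$, not
displayed in \cite[Theorem 4.3]{FMS}, is required by the normalisation of $X_H$.}
\[
A_0(u)=\dx\,\bar u^T\,\frac2h\arctan\Big(\frac{hA}2\Big)u,
\qquad\text{for which}\quad \Phi_{A_0}^{th}=e^{it\Theta}.
\]
Since $e^{it\Theta}$ preserves $\omega$, the chain rule gives
\begin{equation}\label{eq:pullback}
X_{H\circ e^{it\Theta}}(u)=e^{-it\Theta}X_H(e^{it\Theta}u).
\end{equation}
The average along the linear flow is denoted by
\[
\Mc H(u)=\int_0^1H(e^{it\Theta}u)\,\dd t .
\]

\subsection{Polynomial vector fields}
Let $E$ be a complex Banach space. A homogeneous polynomial $Q:E\to E$ has the
form $Q(a)=\tilde Q(a,\dots,a)$ for a unique bounded symmetric $\R$-multilinear
map $\tilde Q$. We let $\|Q\|$ be the operator norm of $\tilde Q$. Symmetrising
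does not increase norms, so any multilinear map representing $Q$ gives an upper
bound for $\|Q\|$. Put
\[
d_k=2rk+1,
\]
and let $\Pc_k(E)$ be the space of homogeneous polynomials of degree $d_k$ which
satisfy $Q(e^{i\alpha}a)=e^{i\alpha}Q(a)$ for all $\alpha\in\R$. We write
$\Pc_k=\Pc_k(V_\dx)$. By Lemma~\ref{lem:algebra}, $f\in\Pc_1$ and $\|f\|\leq4^r$.

A function $B$ is \emph{gauge invariant} if $B(e^{i\alpha}u)=B(u)$ for all
$\alpha\in\R$. If $B$ is a real gauge invariant homogeneous polynomial of degree
$d_k+1$, then $X_B\in\Pc_k$, and Euler's identity
$(d_k+1)B(u)=\omega(u,X_B(u))$ gives
\begin{equation}\label{eq:euler}
|B(u)|\leq\|X_B\|\,\nrm{u}^{d_k+1}.
\end{equation}

\section{The midpoint rule and the modified flow as power series}
\label{sec:series}

Both expansions come from the following instance of Cauchy's method of majorants.

\begin{lemma}\label{lem:series}
Let $Q_j\in\Pc_j(E)$, $j\geq1$, satisfy $\|Q_j\|\leq M$, with $Q_j=0$ for $j>n$.
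There are a constant $\Lambda=\Lambda(r,n,M)$ and polynomials $z_k\in\Pc_k(E)$,
with $z_0(a)=a$ and $\|z_k\|\leq\Lambda^k$, such that
$z=\sum_{k\geq0}h^kz_k(a)$ solves
\begin{equation}\label{eq:fixed}
z=a+\sum_{j=1}^nh^jQ_j(z)
\end{equation}
whenever $\Lambda h\|a\|_E^{2r}<1$. For $k\geq1$, the polynomial $z_k-Q_k$ depends
only on $Q_1,\dots,Q_{k-1}$.
\end{lemma}

\begin{proof}
Define $z_0(a)=a$ and, for $k\geq1$,
\begin{equation}\label{eq:recursion}
z_k(a)=\sum_{j=1}^{k}\ \sum_{k_1+\dots+k_{d_j}=k-j}
\tilde Q_j\big(z_{k_1}(a),\dots,z_{k_{d_j}}(a)\big).
\end{equation}
By induction, $z_k\in\Pc_k(E)$. The term $j=k$ equals $Q_k(a)$, and the other
terms involve only $Q_1,\dots,Q_{k-1}$.

By the implicit function theorem, the scalar equation
$y=1+M\sum_{j=1}^nx^jy^{d_j}$ has an analytic solution $y=\sum_kc_kx^k$ near
$x=0$, with $c_0=1$. Thus $c_k\leq\Lambda^k$ for some $\Lambda=\Lambda(r,n,M)$. The
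$c_k$ obey \eqref{eq:recursion} with each $\tilde Q_j$, $j\leq n$, replaced by $M$
times the product of its arguments. Hence $\|z_k\|\leq c_k$, by induction. For
$\Lambda h\|a\|_E^{2r}<1$ the series for $z$ therefore converges absolutely. We may
insert it in \eqref{eq:fixed} and expand, and \eqref{eq:recursion} shows that the
two sides agree.
\end{proof}

\begin{proposition}\label{prop:midpoint}
There are $\Lambda=\Lambda(r)$ and $\Psi_k\in\Pc_k$, with $\Psi_0=e^{i\Theta}$ and
$\|\Psi_k\|\leq\Lambda^k$, such that the following holds. If $u^n=u$ and
$\Lambda h\nrm{u}^{2r}\leq\frac12$, then \eqref{eq:midpoint} has exactly one
solution with $\nrm{u^{n+1}}\leq2\nrm{u}$, namely
\[
\varphi_h(u)=\sum_{k\geq0}h^k\Psi_k(u).
\]
\end{proposition}

\begin{proof}
Equation \eqref{eq:midpoint} is equivalent to
\[
w=Su+hQ_1(w),\qquad u^{n+1}=2w-u,\qquad\text{where}\quad Q_1=\tfrac i2Sf .
\]
Apply Lemma~\ref{lem:series} with $a=Su$ and $M=4^r$. Put $\Psi_0=2S-I$ and
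$\Psi_k=2z_k\circ S$ for $k\geq1$, and double $\Lambda$. The resulting solution has
norm at most $\sum_k2^{-k}\nrm{u}=2\nrm{u}$. The midpoint $w$ of any solution
obeying this bound lies in the ball of radius $2\nrm{u}$. On that ball $hQ_1$ has
Lipschitz constant at most $d_1Mh(2\nrm{u})^{2r}$, which is at most $\frac12$ once
$\Lambda$ is large enough. This gives uniqueness.
\end{proof}

\begin{proposition}\label{prop:flow}
Let $n\geq0$ and $H=A_0+\sum_{k=0}^{n-1}h^kB_k$, where $X_{B_k}\in\Pc_{k+1}$ and
$\|X_{B_k}\|\leq M$. There are $\Lambda=\Lambda(r,n,M)$ and $\Gamma^H_k\in\Pc_k$,
with $\Gamma^H_0=e^{i\Theta}$ and $\|\Gamma^H_k\|\leq\Lambda^k$, such that
\[
\Phi^h_H(u)=\sum_{k\geq0}h^k\Gamma^H_k(u)
\qquad\text{if}\quad\Lambda h\nrm{u}^{2r}\leq\tfrac12 .
\]
Moreover, if $H'=H+h^nB_n$ with $X_{B_n}\in\Pc_{n+1}$, then
\begin{equation}\label{eq:update}
\Gamma^{H'}_k=\Gamma^H_k\quad(k\leq n),\qquad
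\Gamma^{H'}_{n+1}=\Gamma^H_{n+1}+e^{i\Theta}X_{\Mc B_n}.
\end{equation}
\end{proposition}

\begin{proof}
Take $E=C([0,1];V_\dx)$ with the supremum norm. By Duhamel's formula, a path
$z\in E$ is the trajectory $t\mapsto\Phi^{th}_H(u)$ if and only if it solves
\eqref{eq:fixed} with
\[
a(t)=e^{it\Theta}u,\qquad
Q_j(z)(t)=\int_0^te^{i(t-s)\Theta}X_{B_{j-1}}(z(s))\,\dd s .
\]
As $e^{it\Theta}$ is an isometry, $\|a\|_E=\nrm{u}$ and $\|Q_j\|\leq M$. Apply
Lemma~\ref{lem:series} and put $\Gamma^H_k(u)=z_k(a)(1)$.

Passing from $H$ to $H'$ only introduces $Q_{n+1}$. By the last assertion of
Lemma~\ref{lem:series}, this leaves $z_0,\dots,z_n$ unchanged and adds $Q_{n+1}$ to
$z_{n+1}$. Finally, $Q_{n+1}(a)(1)=e^{i\Theta}X_{\Mc B_n}(u)$ by
\eqref{eq:pullback}.
\end{proof}

The coefficients $\Psi_k$ and $\Gamma_k^H$ depend on $h$. This causes no
ambiguity, because we keep $h,K,\dx$ fixed and sort terms by their degree in $u$.
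The bounds above show that $\varphi_h$ and $\Phi_H^h$ are real analytic near
$u=0$, and that the two series are their Taylor series.

\section{Modified energy for the midpoint rule}\label{sec:energy}

Fix an integer $N\geq0$ and a number $\gamma\in(0,\pi)$. From now on we assume the
CFL condition
\begin{equation}\label{eq:CFL}
h\leq\frac{\dx^2}2\tan\Big(\frac\gamma m\Big),\qquad m=r(N+1)+1\geq2 .
\end{equation}
It places the eigenvalues of $\Theta$ in $[0,2\gamma/m]$. We call a constant
\emph{uniform} if it depends only on $r$, $N$ and $\gamma$.

\begin{remark}\label{rem:CFL}
The condition in \cite[Lemma 4.2 and Theorem 4.3]{FMS} is
\[
h\leq\dx^2\tan\beta,\qquad\beta=\frac{\pi-\tilde\epsilon}{2(2m-1)},
\qquad 0<\tilde\epsilon<\pi .
\]
It implies \eqref{eq:CFL} with $\gamma=2\pi/3$. Indeed,
$2\beta<\frac{\pi}{2m-1}\leq\frac{2\pi}{3m}\leq\frac\pi3$, and so
$2\tan\beta\leq\tan2\beta\leq\tan\frac{2\pi}{3m}$.
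\end{remark}

\subsection{Construction of one correction}
The first lemma shows that the leading defect is Hamiltonian.

\begin{lemma}\label{lem:defect}
Let $g_1,g_2$ be smooth symplectic maps near $0\in V_\dx$ with
$\D g_1(0)=\D g_2(0)=L$. Suppose that $g_1(u)-g_2(u)=LY(u)+\Oc(\nrm{u}^{p+1})$ as
$u\to0$, where $Y$ is a homogeneous polynomial of degree $p\geq2$. Then $Y=X_G$
with $G(u)=\frac1{p+1}\omega(u,Y(u))$.
\end{lemma}

\begin{proof}
We have $\D g_1=\D g_2+L\,\D Y+\Oc(\nrm{u}^p)$ and $\D g_2=L+\Oc(\nrm{u})$, and $L$
preserves $\omega$. The terms of degree $p-1$ in the identity
$\omega(\D g_1a,\D g_1b)=\omega(\D g_2a,\D g_2b)$ therefore give
\[
\omega(\D Y(u)a,b)+\omega(a,\D Y(u)b)=0\qquad\text{for all }u,a,b .
\]
Since $\D Y(u)u=pY(u)$, it follows that $\omega(u,\D Y(u)a)=p\,\omega(a,Y(u))$.
Hence
\[
(p+1)\D G(u)a=\omega(a,Y(u))+\omega(u,\D Y(u)a)=(p+1)\,\omega(a,Y(u)).\qedhere
\]
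\end{proof}

The second lemma solves \eqref{eq:intro}. It is the only step in the proof of
Theorem~\ref{thm:main} that uses \eqref{eq:CFL}.

\begin{lemma}\label{lem:average}
There is a real function $\rho\in L^1(\R)$, depending only on $\gamma$, with the
following property. If $G$ is a real gauge invariant homogeneous polynomial of
degree $2q\leq2m$, then so is
\[
B(u)=\int_\R\rho(s)\,G(e^{is\Theta}u)\,\dd s,
\]
and we have $\Mc B=G$ and $\|X_B\|\leq\|\rho\|_{L^1}\|X_G\|$.
\end{lemma}

\begin{proof}
The smooth function $\mu(\nu)=\int_0^1e^{i\nu t}\,\dd t$ has no zero in
$(-2\pi,2\pi)$. Choose an even real function $\chi\in C_c^\infty((-2\pi,2\pi))$
equal to $1$ on $[-2\gamma,2\gamma]$. Then $\chi/\mu\in C_c^\infty(\R)$, so there
is a Schwartz function $\rho$ with
\[
\int_\R\rho(s)e^{i\nu s}\,\dd s=\frac{\chi(\nu)}{\mu(\nu)} .
\]
It is real because $\mu(-\nu)=\overline{\mu(\nu)}$. Thus $B$ is a real gauge
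invariant homogeneous polynomial of degree $2q$. The bound on $X_B$ follows from
\eqref{eq:pullback}, since $e^{is\Theta}$ is an isometry.

Now write $G$ in an eigenbasis of $A$. By gauge invariance, each monomial contains
$q$ coordinates and $q$ conjugate coordinates. For fixed $u$, we therefore have a
finite sum $G(e^{is\Theta}u)=\sum_\nu g_\nu e^{i\nu s}$, in which each $\nu$ is the
difference of two sums of $q$ eigenvalues of $\Theta$. Both sums lie in
$[0,2\gamma]$, so $|\nu|\leq2\gamma$ and $\chi(\nu)=1$. Consequently
\[
\Mc B(u)=\sum_\nu g_\nu\int_0^1\!\!\int_\R\rho(s)e^{i\nu(s+t)}\,\dd s\,\dd t
=\sum_\nu g_\nu\chi(\nu)=G(u).\qedhere
\]
\end{proof}

\subsection{The modified energy and the error estimate}
We can now prove the main result. By Remark~\ref{rem:CFL}, it contains
\cite[Theorem 4.3]{FMS}.

\begin{theorem}\label{thm:main}
There are uniform constants $h_0\in(0,1]$ and $C_N>0$ such that, for all $h,K,\dx$
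satisfying \eqref{eq:CFL}, there is a Hamiltonian
\[
H_h=A_0+\sum_{k=0}^Nh^kB_{k,h}
\]
with the following properties. Each $B_{k,h}$ is a real gauge invariant
homogeneous polynomial of degree $2r(k+1)+2$, and $\|X_{B_{k,h}}\|\leq C_N$. If
$hR^{2r}\leq h_0$ and $\nrm{u}\leq R$, then $\varphi_h(u)$ and $\Phi^h_{H_h}(u)$
are defined and have norm at most $2R$, and
\begin{equation}\label{eq:main}
\nrm{\varphi_h(u)-\Phi^h_{H_h}(u)}\leq C_Nh^{N+2}R^{2r(N+2)+1}.
\end{equation}
In particular, \eqref{eq:main} holds for all $h\leq h_0$ and $R\leq1$.
\end{theorem}

\begin{proof}
For $n=0,\dots,N+1$ we construct $H_n=A_0+\sum_{k<n}h^kB_{k,h}$, with $B_{k,h}$ of
the stated form and $\|X_{B_{k,h}}\|$ uniformly bounded, such that
\begin{equation}\label{eq:match}
\Gamma^{H_n}_k=\Psi_k\qquad\text{for }0\leq k\leq n .
\end{equation}
For $n=0$ this holds, as both sides equal $e^{i\Theta}$. Suppose that $H_n$ has
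been found for some $n\leq N$, and set
\[
Y=e^{-i\Theta}\big(\Psi_{n+1}-\Gamma^{H_n}_{n+1}\big)\in\Pc_{n+1}.
\]
By Propositions~\ref{prop:midpoint} and~\ref{prop:flow}, $\|Y\|$ is uniformly
bounded. By \eqref{eq:match}, the symplectic maps $\varphi_h$ and $\Phi^h_{H_n}$
both have derivative $e^{i\Theta}$ at $0$, and they differ by
$h^{n+1}e^{i\Theta}Y$ plus terms of higher degree in $u$. Lemma~\ref{lem:defect},
applied to $h^{n+1}Y$, shows that $Y=X_G$ with
\[
G(u)=\frac{\omega(u,Y(u))}{2r(n+1)+2}.
\]
This polynomial is real, gauge invariant and homogeneous of degree
$2r(n+1)+2\leq2m$. Let $B_{n,h}$ be the polynomial given by
Lemma~\ref{lem:average}. Then $\|X_{B_{n,h}}\|\leq\|\rho\|_{L^1}\|Y\|$ is uniformly
bounded, and $X_{\Mc B_{n,h}}=Y$. By \eqref{eq:update}, the Hamiltonian
$H_{n+1}=H_n+h^nB_{n,h}$ satisfies \eqref{eq:match} with $n+1$ in place of $n$.
This completes the induction.

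Let $H_h=H_{N+1}$. Let $\Lambda\geq1$ be a uniform constant for which
Proposition~\ref{prop:midpoint} and Proposition~\ref{prop:flow}, applied to $H_h$,
both hold, and put $h_0=1/(2\Lambda)$. If $hR^{2r}\leq h_0$ and $\nrm{u}\leq R$,
then the $k$th term of either series has norm at most
$(\Lambda hR^{2r})^kR\leq2^{-k}R$. The terms with $k\leq N+1$ coincide, so
\[
\nrm{\varphi_h(u)-\Phi^h_{H_h}(u)}\leq2R\sum_{k\geq N+2}(\Lambda hR^{2r})^k
\leq4\Lambda^{N+2}h^{N+2}R^{2r(N+2)+1}.\qedhere
\]
\end{proof}

\begin{remark}
In the first step, $Y(u)=e^{-i\Theta}\Psi_1(u)=iS^*f(Su)=X_{F\circ S}(u)$. The
leading nonlinear term of the modified energy is therefore
$B_{0,h}(u)=\int_\R\rho(s)F(Se^{is\Theta}u)\,\dd s$.
\end{remark}

\section{Application to long-time stability}\label{sec:stability}

We finish by checking that Theorem~\ref{thm:main} gives the stability of small
solutions. The argument is the usual one, as in \cite[Section 5]{FMS}.

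\begin{theorem}\label{thm:stability}
There are uniform constants $\epsilon_0,c,C>0$ such that, if \eqref{eq:CFL} holds,
$h\leq h_0$ and $0<\nrm{u^0}=\epsilon\leq\epsilon_0$, then
\[
\nrm{u^n}\leq C\epsilon\qquad\text{for}\quad n\leq c\,(h\epsilon^{2r})^{-N-2}.
\]
\end{theorem}

\begin{proof}
Let $\Ec=H_h+\Nc$. The eigenvalues of $hA/2$ lie in $[0,\tan(\gamma/2)]$. By
concavity of $\arctan$, we get $c_0A\leq\Theta/h\leq A$ with
$c_0=(\gamma/2)/\tan(\gamma/2)<1$. Together with \eqref{eq:euler} and the bounds on
$X_{B_{k,h}}$, this yields uniform constants $R_0\leq1$ and $C_1$ such that
\[
\tfrac{c_0}2\nrm{u}^2\leq\Ec(u)\leq2\nrm{u}^2,\qquad
|\D H_h(u)a|\leq C_1\nrm{u}\nrm{a}\qquad\text{for }\nrm{u}\leq R_0 .
\]
Set $C=(6/c_0)^{1/2}$, $\epsilon_0=R_0/(2C)$ and $R=C\epsilon$. The flow
$\Phi^h_{H_h}$ conserves $H_h$. The midpoint rule conserves $\Nc$, because
\eqref{eq:midpoint} gives $\operatorname{Re}\big(\bar w^T(u^{n+1}-u^n)\big)=0$. So
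for $\nrm{u}\leq R$, \eqref{eq:main} implies
\[
|\Ec(\varphi_h(u))-\Ec(u)|=|H_h(\varphi_h(u))-H_h(\Phi^h_{H_h}(u))|
\leq C_2\,\epsilon^2(h\epsilon^{2r})^{N+2},
\]
with $C_2$ uniform. Take $c=1/C_2$, and let $n\leq c(h\epsilon^{2r})^{-N-2}$. If
$\nrm{u^j}\leq R$ for all $j<n$, then $\nrm{u^n}\leq2R\leq R_0$ and
\[
\tfrac{c_0}2\nrm{u^n}^2\leq\Ec(u^n)\leq\Ec(u^0)+\epsilon^2\leq3\epsilon^2 .
\]
Hence $\nrm{u^n}\leq R$, and the result follows by induction on $n$.
\end{proof}

For fixed $\kappa\in(0,\frac12)$ and small $\epsilon$, this contains the statement
of \cite[Theorem 5.2]{FMS} that $\nrm{u^n}\leq\epsilon^{1-\kappa}$ for
$nh\leq(h\epsilon^{2r(1-\kappa)})^{-N}$.

\begin{thebibliography}{99}

\bibitem{BFG}
D.~Bambusi, E.~Faou and B.~Gr\'ebert.
Existence and stability of ground states for fully discrete approximations of the
nonlinear Schr\"odinger equation.
\emph{Numer. Math.}, 123:461--492, 2013.

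\bibitem{BG}
G.~Benettin and A.~Giorgilli.
On the Hamiltonian interpolation of near-to-the-identity symplectic mappings with
application to symplectic integration algorithms.
\emph{J. Stat. Phys.}, 74:1117--1143, 1994.

\bibitem{BDM}
R.~Bhatia, C.~Davis and A.~McIntosh.
Perturbation of spectral subspaces and solution of linear operator equations.
\emph{Linear Algebra Appl.}, 52/53:45--67, 1983.

\bibitem{DF}
A.~Debussche and E.~Faou.
Modified energy for split-step methods applied to the linear Schr\"odinger
equation.
\emph{SIAM J. Numer. Anal.}, 47:3705--3719, 2009.

\bibitem{Faou}
E.~Faou.
\emph{Geometric Numerical Integration and Schr\"odinger Equations}.
European Mathematical Society, Z\"urich, 2012.

\bibitem{FG}
E.~Faou and B.~Gr\'ebert.
Hamiltonian interpolation of splitting approximations for nonlinear PDEs.
\emph{Found. Comput. Math.}, 11:381--415, 2011.

\bibitem{FJ}
E.~Faou and T.~J\'ez\'equel.
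Resonant time steps and instabilities in the numerical integration of
Schr\"odinger equations.
arXiv:1311.2099, 2013.

\bibitem{FMS}
E.~Faou, G.~Maierhofer and K.~Schratz.
Fully discrete backward error analysis for the midpoint rule applied to the
nonlinear Schr\"odinger equation.
arXiv:2505.03271, 2025.

\bibitem{HLW}
E.~Hairer, C.~Lubich and G.~Wanner.
\emph{Geometric Numerical Integration}.
Second edition, Springer, Berlin, 2006.

\bibitem{Lewis}
D.~C. Lewis.
On formal power series transformations.
\emph{Duke Math. J.}, 5:794--805, 1939.

\bibitem{Takens}
F.~Takens.
Forced oscillations and bifurcations.
\emph{Comm. Math. Inst. Rijksuniv. Utrecht}, 3:1--59, 1974.

\bibitem{Tang}
Y.-F. Tang.
Formal energy of a symplectic scheme for Hamiltonian systems and its
applications (I).
\emph{Comput. Math. Appl.}, 27:31--39, 1994.

\bibitem{WO}
C.~Wulff and M.~Oliver.
Exponentially accurate Hamiltonian embeddings of symplectic A-stable
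Runge--Kutta methods for Hamiltonian semilinear evolution equations.
arXiv:1208.4479, 2012.

\end{thebibliography}

\end{document}
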